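\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LC}{\textsc{Label Cover}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Label Cover in $N^{o(k)}$ Time, With or Without a Gap \\ (via Truncated Inclusion--Exclusion)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

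\begin{abstract}
Manurangsi (SODA 2020) proved, assuming Gap-ETH, that \LC{} instances of size $N$ with $k$ left vertices cannot be approximated to any constant factor in $T(k) \cdot N^{o(k)}$ time. The recent subexponential algorithms for 3-SAT refute this hypothesis, but they leave open whether the lower bound itself is true. We show that it is false, even for the problem without a gap. If $q \le N$ bounds the size of the left alphabets, then
\begin{itemize}
\item satisfiability can be decided, and the satisfying labelings counted, deterministically in time $q^{O(k/\sqrt{\log k})} \cdot N^{O(1)}$;
\item for every constant $\eps > 0$, the minimum number of violated constraints can be approximated to a factor $1+\eps$ in randomized time $q^{O_\eps(k/\sqrt{\log k})} \cdot N^{O_\eps(1)}$.
\end{itemize}
The number, degrees and alphabets of the right vertices are unrestricted. An $N^{o(k)}$ algorithm for $\eps = 0$ would give one for $k$-\textsc{Clique}, and a larger saving than $\sqrt{\log k}$ would improve the fastest known algorithm for sparse 3-SAT. As consequences, we answer a question of Manurangsi about the parameterization by the total number of vertices, and we count the tuples in a natural join of $k$ relations of arbitrary arity in $N^{o(k)}$ time.

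Our algorithms are reductions to Gaspers's algorithm for Ring CSPs, which helps only when the constraints exchange few bits in total. To reach that regime we hash the constraints and cancel the false positives by inclusion--exclusion. Every term of the expansion that needs more than $O(k \log q)$ bits vanishes.
\end{abstract}

\section{Introduction}

Many optimal inapproximability results, such as Feige's theorem for \textsc{Set Cover} and \textsc{Max $k$-Coverage}~\cite{Feige98}, are proved by reduction from the following problem.

\begin{defn}
A \LC{} instance $\cL$ has a bipartite graph $(U,V,E)$, a nonempty finite alphabet $\Sigma_w$ for each vertex $w$, and a map $\pi_{uv}: \Sigma_u \to \Sigma_v$ for each edge $(u,v) \in E$, where $u \in U$ and $v \in V$. A labeling $\sigma$ chooses $\sigma_w \in \Sigma_w$ for all $w$. It \emph{satisfies} the edge $(u,v)$ if $\pi_{uv}(\sigma_u) = \sigma_v$ and \emph{violates} it otherwise. We write $\val(\cL)$ for the largest fraction of edges satisfied by a labeling, and $\opt(\cL)$ for the smallest number of edges violated by one. The problem $\nu$\textsc{-Gap-Label-Cover} is to tell $\val(\cL) = 1$ from $\val(\cL) < \nu$.
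\end{defn}

Throughout, $N$ is the size of the instance (the maps are given as tables), $k = |U| \ge 2$, and $q \in [2,N]$ bounds $|\Sigma_u|$ for all $u \in U$. Logarithms are binary. Trying all labels for the left side takes $q^k \cdot N^{O(1)}$ time. The main theorem of Manurangsi~\cite{Man20} says that this is essentially the best possible: under Gap-ETH, for every $\nu > 0$ and every function $T$, no $T(k) \cdot N^{o(k)}$-time algorithm solves $\nu$\textsc{-Gap-Label-Cover}. Later work traded a small loss in the exponent for a weaker assumption. Under ETH, gap binary CSPs with $k$ variables were shown to need exponent $k^{1-o(1)}$~\cite{GLRSW25}, and then $k/\poly\log k$~\cite{BKM25}.

In October 2026, two preprints gave $2^{o(n)}$-time algorithms for 3-SAT~\cite{Cla26,Ope26}; see also~\cite{MP26}. Hence ETH and Gap-ETH are false, and the implications above no longer give lower bounds. Their conclusions might still be true, though. A \LC{} instance contains arbitrary tables with up to $q$ entries, and in general it has no encoding as a formula with $O(k \log q)$ clauses. So the natural way to strengthen the theorem of~\cite{Man20} today would be to derive the same bound from a hypothesis that is still standing.

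\subsection{Our Contribution}

We show that no true hypothesis can do this. The lower bound is false for every $\nu$, and it remains false when the gap is removed.

\begin{theorem} \label{thm:exact}
There is a deterministic algorithm that counts the labelings satisfying all edges of a \LC{} instance in time $q^{O(k/\sqrt{\log k})} \cdot N^{O(1)}$. In particular, for all $\nu \in (0,1]$, $\nu$\textsc{-Gap-Label-Cover} can be solved in time $N^{O(k/\sqrt{\log k})}$.
\end{theorem}

The same exponent is attainable without perfect completeness. We approximate the number of \emph{violated} edges multiplicatively, which is stronger than approximating $\val(\cL)$ additively.

\begin{theorem} \label{thm:approx}
For every constant $\eps > 0$, there is a randomized algorithm that runs in time $q^{O_\eps(k/\sqrt{\log k})} \cdot N^{O_\eps(1)}$ and, with probability at least $2/3$, outputs a labeling that violates at most $(1+\eps) \cdot \opt(\cL)$ edges.
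\end{theorem}

In particular, for all constants $c > c'$, one can tell $\val(\cL) \ge c$ from $\val(\cL) < c'$ in this time. To our knowledge, no $T(k) \cdot N^{o(k)}$-time algorithm was previously known for $\nu$\textsc{-Gap-Label-Cover} for any constant $\nu > 0$.

Both theorems rest on one external result, Gaspers's algorithm for Ring CSPs~\cite{Gas26}, which we state as Theorem~\ref{thm:ring}. Our contribution is the reduction to it.

\paragraph{Parameterization by All Vertices.}
Open Problem 2 of~\cite{Man20} asks for a constant-factor approximation in time $T(n) \cdot N^{o(n)}$, where $n = |U|+|V|$. Such an algorithm exists, and it can be made exact.

\begin{corollary} \label{cor:all}
$\val(\cL)$ can be computed exactly in time $2^{n^2} \cdot N^{O(n/\sqrt{\log n})}$, where $n = |U|+|V|$.
\end{corollary}

\paragraph{Natural Joins.}
Satisfiability of \LC{} is the same as satisfiability of a CSP with $k$ constraints, each given as a list of allowed tuples.

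\begin{corollary} \label{cor:join}
Given $k$ relations with at most $q$ tuples each, of arbitrary arities and total size $N$, the number of tuples in their natural join can be computed in time $q^{O(k/\sqrt{\log k})} \cdot N^{O(1)}$.
\end{corollary}

\paragraph{Limits.}
Improving either theorem substantially would require progress on another well-studied problem.

\begin{proposition} \label{prop:limits}
\begin{enumerate}
\item[(a)] If $\opt(\cL)$ can be computed exactly in time $T(k) \cdot N^{o(k)}$, then $k$-\textsc{Clique} on $n$ vertices can be solved in time $T'(k) \cdot n^{o(k)}$ for some $T'$.
\item[(b)] If satisfiability of \LC{} can be decided in time $q^{O(k/f(k))} \cdot N^{O(1)}$, then 3-SAT with $M$ clauses can be solved in time $2^{O(M/f(M))} \cdot M^{O(1)}$.
\item[(c)] If, for some $\nu, c \in (0,1)$, $\nu$\textsc{-Gap-Label-Cover} can be solved in time $N^{O(k^{1-c})}$, then 3-SAT formulas of size $n$ can be decided in time $2^{n^{1-c+o(1)}}$.
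\end{enumerate}
\end{proposition}

These three reductions are standard, and we include them only to place our bounds. The best saving that we know of in (b) is $f(M) = \Theta(\sqrt{\log M})$, which Theorem~\ref{thm:exact} matches. The conclusion of (c) would refute Almost-ETH, which is still open~\cite{MIT26}.

We do not settle the other problems treated in~\cite{Man20}, such as \textsc{Max $k$-Coverage}. Their lower bounds were derived from that of \LC{}, and our results close this route, but they give no algorithm for general instances of those problems. See Section~\ref{sec:open}.

\subsection{Other Related Works}

The closest work is that of Gaspers~\cite{Gas26}, who extends the method of~\cite{Cla26} to CSPs with arbitrary tables. His running time depends on the \emph{total width}, which is the sum over all constraints of the number of bits they read. When the total width is $O(k \log q)$, as for $k$ binary constraints over a domain of size $q$, his theorem already gives the bound of Corollary~\ref{cor:join}. That is the setting of Marx's question on sparse CSPs~\cite{Marx10}. In \LC{}, every pair of left vertices may have to agree on $\log q$ bits. The total width is then $\Theta(k^2 \log q)$, and a direct application is slower than exhaustive search. Theorem~\ref{thm:exact} charges a constraint for the logarithm of the length of its list, however many bits it reads.

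Our reduction plays the role of the sparsification lemma~\cite{IPZ01}, or of the container arguments recently used for \textsc{Set Cover} with small sets and for Hamiltonicity~\cite{KKN26}. Unlike those, it relies on cancellation. Several of its ingredients are classical. Hashing the right alphabet appears in~\cite[Section 9.1]{Man20}. Checking many equalities at a small amortized cost goes back to Feder, Kushilevitz, Naor and Nisan~\cite{FKNN95}. We derandomize with a pessimistic estimator~\cite{Rag88}, and the sketch in Section~\ref{sec:sketch} is a $t$-party variant of the Hamming distance test of Kushilevitz, Ostrovsky and Rabani~\cite{KOR00}. For recent inapproximability results under Almost-ETH, see Karthik and Minzer~\cite{KM26}.

\subsection{Organization}

Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:eval} proves an evaluation lemma used by both algorithms. Theorems~\ref{thm:exact} and~\ref{thm:approx} are proved in Sections~\ref{sec:exact} and~\ref{sec:approx}. The remaining statements are proved in Section~\ref{sec:cons}, and Section~\ref{sec:open} lists open questions.

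\section{Proof Overview} \label{sec:overview}

We merge the left vertices into $G = k^{\Omega(1)}$ blocks. A left labeling is then a tuple $a = (a_1,\dots,a_G)$, described by $H = O(k \log q)$ bits. It extends to a satisfying labeling exactly when each block is consistent and, for every pair of blocks, two strings computed by these blocks are equal. The Ring CSP algorithm lets us count, in time $2^{O(H/\sqrt{\log G})}$, the tuples $a$ that pass any collection of local tests whose messages have $O(H)$ bits \emph{in total}.

\paragraph{Why Hashing Is Not Enough.}
With this budget we can hash each pair of strings to $O(H/G^2)$ bits. A tuple that violates a constant fraction of the equalities then survives with probability $2^{-\Omega(H)}$, and a union bound rules out all such tuples. But a tuple that violates a single equality survives with probability $2^{-O(H/G^2)}$, and there may be $2^{\Omega(H)}$ of those.

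\paragraph{Certifying Violations.}
We therefore count violations and subtract them. If $h$ is injective, then
\[
\one[x = y] = 1 - \sum_{j \ge 1} \one[\text{$h(x)$ and $h(y)$ first differ at position $j$}].
\]
The $j$-th event can be checked from $j$ bits of each side. For fixed $x, y$ and a random $h$, it has probability $O(2^{-j})$. Multiply this identity over all pairs of blocks and expand. A term with total message length $\Lambda$ is nonzero at a given $a$ with probability roughly at most $2^{-\Lambda}$. As there are only $2^H$ tuples, all terms with $\Lambda$ well above $H$ vanish \emph{identically}, and we can afford all the others. The point is that a satisfied equality, which would be expensive to verify, contributes only through the term $1$.

\paragraph{Imperfect Completeness.}
For Theorem~\ref{thm:approx}, we approximate the number of violations by a sum of costs, each depending on $O_\eps(1)$ blocks. Each cost is compared with a geometric sequence of thresholds, by tests whose length is proportional to the threshold. We expand the event that all sufficiently high tests accept according to the first one that rejects. An acceptance followed by a rejection at the next threshold means that one of the two tests made an error. Errors are exponentially unlikely in the length of the test, so the long terms vanish again.

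\section{Preliminaries} \label{sec:prelim}

\subsection{Ring CSPs}

A \emph{Ring CSP} over a commutative ring has variables with finite domains, and constraints. A constraint is a ring-valued function of a subset of the variables, given as a table. The \emph{partition function} is the sum, over all assignments, of the product of the constraints. The \emph{width} of a constraint is the sum of the logarithms of the domain sizes of its variables.

\begin{theorem}[{Gaspers~\cite[Theorem 27 and Remark 3]{Gas26}}] \label{thm:ring}
Suppose that the constraints of a Ring CSP over $\Z/2^b\Z$ have widths at most $B$, and that these widths sum to at most $L$. Then its partition function can be computed deterministically in time $2^{O(L/\sqrt{\log(2+L/B)})}$ times a polynomial in $b$ and the input size.
\end{theorem}

The exponent is increasing in both $L$ and $B$, so upper bounds on these quantities suffice.

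\subsection{Blocks and Tests} \label{sec:blocks}

Fix an integer constant $t \ge 2$, and let
\[
G = \lfloor k^{1/(4t)} \rfloor, \qquad m = \lceil k/G \rceil \cdot \lceil \log q \rceil, \qquad H = Gm.
\]
When $k$ is below any given constant, exhaustive search meets our time bounds. So we assume that $k$ is large, and in particular that $G \ge 2$. Split $U$ into $G$ nonempty \emph{blocks} of at most $\lceil k/G \rceil$ vertices. Block $g$ has at most $2^m$ labelings. We will choose a set $A_g$ of them and put $A = A_1 \times \dots \times A_G$. Since $m \ge k/G \ge G^{3t}$, we have
\begin{equation} \label{eq:params}
|A| \le 2^H, \qquad k \le H \le 4k \log q, \qquad G^t \le m^{1/3}, \qquad \log G = \Omega_t(\log k).
\end{equation}
It is therefore enough to achieve time $2^{O(H/\sqrt{\log G})} \cdot \poly(N)$. Factors of $2^{O(m)} = 2^{O(H/G)}$ are absorbed by this bound.

\begin{defn}[Test]
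A \emph{$t$-player test of length $\ell$} is a function $f: A \to \{0,1\}$ of the form
\[
f(a) = R\big(\mu_1(a_{g_1}), \dots, \mu_t(a_{g_t})\big).
\]
Here $g_1,\dots,g_t \in [G]$ need not be distinct, the \emph{messages} $\mu_i: A_{g_i} \to \{0,1\}^\ell$ are given as tables, and the \emph{referee} $R$ is given as a circuit. The test \emph{accepts} $a$ if $f(a) = 1$.
\end{defn}

Constants are tests of length $0$. A Boolean combination of tests with the same $(g_1,\dots,g_t)$ is again a test, and its length is the sum of their lengths.

\section{The Evaluation Lemma} \label{sec:eval}

This is the only place where we use Theorem~\ref{thm:ring}.

\begin{lemma} \label{lem:eval}
Let $\Lambda \ge H$. For $e \in [s]$ and $j \in \{0,\dots,r\}$, let $f_{e,j}$ be a $t$-player test of length $\ell_{e,j}$, and let $c_{e,j}$ be an integer. Suppose that, for all $a \in A$ and all $(j_1,\dots,j_s)$,
\begin{equation} \label{eq:short}
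\prod_{e \in [s]} f_{e,j_e}(a) = 1 \quad \Longrightarrow \quad \sum_{e \in [s]} \ell_{e,j_e} \le \Lambda .
\end{equation}
Then $\sum_{a \in A} \prod_{e \in [s]} \sum_{j=0}^r c_{e,j} f_{e,j}(a)$ can be computed deterministically in time $(r+1)^s \cdot 2^{O(t\Lambda/\sqrt{\log G})}$ times a polynomial in the input size. The algorithm halts within this time even if~\eqref{eq:short} fails.
\end{lemma}

\begin{proof}
Expand the product. It suffices to compute, for each of the $(r+1)^s$ choices of $(j_1,\dots,j_s)$, the number of $a \in A$ accepted by all of $f_{1,j_1},\dots,f_{s,j_s}$. By~\eqref{eq:short}, this number is zero if the lengths sum to more than $\Lambda$, and we skip such choices. Fix any other choice. If one of its tests has length more than $m$, we let each player send the $m$-bit index of its label instead, and let the referee recompute the messages. So all lengths are at most $m$.

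Put $L = 2t\Lambda$ and $B = L/\sqrt{G}$. The \emph{load} of a block is the total length of the messages computed from its label. The loads sum to at most $t\Lambda = L/2$. Call a block \emph{heavy} if its load exceeds $B$, and \emph{light} otherwise. There are at most $\sqrt{G}$ heavy blocks, and we try all of the at most $2^{m\sqrt{G}}$ ways to label them. For each one, we build the following Ring CSP.
\begin{itemize}
\item Each message of a light block is a variable, which ranges over the strings of its length.
\item Each test is a constraint. Its function is the referee, with the messages of heavy blocks substituted.
\item Each light block $g$ is a constraint on its messages. Its value is the number of labels in $A_g$ that produce these messages.
\end{itemize}
The partition function is the number of ways to label the light blocks so that all tests accept. It lies in $[0,2^H]$, so we may compute it modulo $2^{H+1}$.

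The constraint of a test has width at most $tm \le t\Lambda/G \le B$, and that of a light block has width at most $B$. Every variable occurs in two constraints, so the widths sum to at most $L$. The tables can be written down in time $2^{O(B)}$ times a polynomial in the input size. By Theorem~\ref{thm:ring}, each instance takes time $2^{O(L/\sqrt{\log(2+\sqrt{G})})}$ up to such a polynomial. Finally, $m\sqrt{G} \le B = O(L/\sqrt{\log G})$, which gives the claimed bound.
\end{proof}

\section{Counting Satisfying Labelings} \label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
An isolated right vertex $v$ multiplies the count by $|\Sigma_v|$, so we assume there is none. Then the task is to count the left labelings in which, for each $v \in V$, all neighbors of $v$ project to the same label.

\paragraph{Equalities Between Blocks.}
Take $t = 2$ in Section~\ref{sec:blocks}. Let $A_g$ consist of those labelings of block $g$ in which any two vertices of the block with a common neighbor $v$ project to the same label of $v$. If some $A_g$ is empty, the answer is $0$.

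Number the pairs of distinct blocks by $e = 1,\dots,s$, where $s = \binom{G}{2}$. Let $r = m+1$, and identify the field $\F = \F_{2^r}$ with $\{0,1\}^r$ by fixing a basis over $\F_2$. Suppose that pair $e$ is $\{g,g'\}$. Every element of $A_g$, and every element of $A_{g'}$, determines a labeling of the right vertices adjacent to both blocks. At most $2^r$ different labelings arise in this way, and we name them by distinct elements of $\F$. This defines maps $\alpha_e: A_g \to \F$ and $\beta_e: A_{g'} \to \F$. With $x_e(a) = \alpha_e(a_g) - \beta_e(a_{g'})$, the number we want is
\[
Z = \sum_{a \in A} \prod_{e=1}^s \one[x_e(a) = 0].
\]

Given a nonzero multiplier $\lambda_e \in \F$, define $\delta_e(a) \in \{0,\dots,r\}$ as follows. It is $0$ if $x_e(a) = 0$, and otherwise it is the position of the first $1$ in $\lambda_e x_e(a)$. For $j \in [r]$, the function $D_{e,j}(a) = \one[\delta_e(a) = j]$ is a $2$-player test of length $j$, in which the players send the first $j$ bits of $\lambda_e \alpha_e(a_g)$ and of $\lambda_e \beta_e(a_{g'})$. Moreover,
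\begin{equation} \label{eq:identities}
\one[x_e = 0] = 1 - \sum_{j=1}^r D_{e,j}, \qquad 2^{\delta_e} = 1 + \sum_{j=1}^r (2^j - 1) D_{e,j}.
\end{equation}
We regard the term $1$ as a test of length $0$. If we pick one test for each $e \le i$ and all of them accept $a$, then their lengths sum to at most $\sum_{e \le i} \delta_e(a)$.

\paragraph{Choosing the Multipliers.}
For $0 \le i \le s$, define the potential
\[
\Phi_i = \sum_{a \in A} 2^{\delta_1(a) + \dots + \delta_i(a)}.
\]
We choose $\lambda_1,\dots,\lambda_s$ in this order so that $\Phi_i \le 2^H (2r)^i$ for all $i$. This holds for $i = 0$. Suppose that it holds for $i-1$.

A suitable $\lambda_i$ exists. Indeed, let $\lambda_i$ be a uniformly random nonzero element, and fix $a$. If $x_i(a) = 0$, then $2^{\delta_i(a)} = 1$. Otherwise $\lambda_i x_i(a)$ is a uniformly random nonzero string, and so
\[
\E\big[2^{\delta_i(a)}\big] = \sum_{j=1}^r 2^j \cdot \frac{2^{r-j}}{2^r - 1} \le 2r.
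\]
Hence $\E[\Phi_i] \le 2r\,\Phi_{i-1}$.

We can also find one. Each summand of $\Phi_{i-1}$ is at most $2^H(2r)^s$. So, for \emph{every} candidate $\lambda_i$ and every $a \in A$,
\begin{equation} \label{eq:budget}
\sum_{e \le i} \delta_e(a) \le \Lambda := H + s \log(2r) + r.
\end{equation}
By the second identity in~\eqref{eq:identities}, $\Phi_i$ has the form required by Lemma~\ref{lem:eval}, and~\eqref{eq:budget} gives condition~\eqref{eq:short}. We compute $\Phi_i$ for all $2^r - 1$ candidates and keep one that minimizes it.

\paragraph{The Count.}
Once all multipliers are fixed,~\eqref{eq:budget} holds with $i = s$. By the first identity in~\eqref{eq:identities}, one more application of Lemma~\ref{lem:eval} computes $Z$.

By~\eqref{eq:params}, $s \log(2r) = O(m)$. Thus $\Lambda = O(H)$ and $(r+1)^s = 2^{O(m)}$. We apply the lemma at most $s2^r + 1 = 2^{O(m)}$ times. The sets $A_g$, the field and the tests are constructed by exhaustive search in time $2^{O(m)} \cdot N^{O(1)}$. The total time is $2^{O(H/\sqrt{\log G})} \cdot N^{O(1)} = q^{O(k/\sqrt{\log k})} \cdot N^{O(1)}$.
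\end{proof}

\section{Approximating the Number of Violations} \label{sec:approx}

Assume $\eps \le 1$, and let $\eta = 1/\lceil 20/\eps \rceil$ and $t = 16/\eta^2$. In this section, all hidden constants may depend on $\eps$. We use the blocks of Section~\ref{sec:blocks} for this $t$, and $A_g$ is the set of all labelings of block $g$. Isolated right vertices are deleted, and $\Gamma(v)$ is the set of neighbors of $v$.

For $a \in A$, let $a[u]$ be the label that $a$ gives to $u \in U$. The best extension of $a$ gives each right vertex the label to which the largest number of its neighbors project. Let $\cost(a)$ be the number of edges violated by this extension, so that $\opt(\cL) = \min_a \cost(a)$.

\subsection{A Local Proxy for the Cost}

For objects $y_1,\dots,y_t$, define their \emph{disagreement}
\[
\dis(y_1,\dots,y_t) = 1 - \frac1t \max_y |\{i : y_i = y\}|.
\]
A \emph{probe} is a tuple $\tau = (v,u_1,\dots,u_t)$ with $v \in V$ and $u_1,\dots,u_t \in \Gamma(v)$. Its weight is $w_\tau = |\Gamma(v)|^{1-t}$. Its \emph{type} is the tuple $T \in [G]^t$ of blocks containing $u_1,\dots,u_t$. Put
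\[
\dis_\tau(a) = \dis\big(\pi_{u_1 v}(a[u_1]), \dots, \pi_{u_t v}(a[u_t])\big), \qquad
d_T(a) = \sum_{\tau \text{ of type } T} w_\tau \dis_\tau(a), \qquad d(a) = \sum_T d_T(a).
\]
There are at most $N^{t+1}$ probes.

\begin{lemma} \label{lem:proxy}
For all $a \in A$, we have $(1-\eta)\cost(a) \le d(a) \le \cost(a)$.
\end{lemma}

\begin{proof}
Fix $v$. Let $p$ be the distribution of $\pi_{uv}(a[u])$ for a uniform $u \in \Gamma(v)$, let $y^*$ be its most likely value, and let $\delta = 1 - p(y^*)$. Let $\hat p$ be the empirical distribution of $t$ independent samples from $p$. The vertex $v$ contributes $|\Gamma(v)| \cdot \delta$ to $\cost(a)$ and $|\Gamma(v)| \cdot (1 - \E \max \hat p)$ to $d(a)$. Clearly $\E \max \hat p \ge p(y^*)$. It remains to show that $\E \max \hat p \le p(y^*) + \eta\delta$.

If $\delta \ge 1/4$, this follows from $\E \|\hat p - p\|_2 \le 1/\sqrt{t} = \eta/4$. If $\delta < 1/4$, let $Y = 1 - \hat p(y^*)$, which has mean $\delta$ and variance at most $\delta/t$. Then
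\[
\max \hat p \le \max\{1-Y, Y\} = 1 - Y + 2\max\{Y - \tfrac12, 0\} \le 1 - Y + 2(Y-\delta)^2.
\]
The last step uses $z - \frac14 \le z^2$ with $z = Y - \delta$. Taking expectations gives $\E \max \hat p \le p(y^*) + 2\delta/t$, and $2/t \le \eta$.
\end{proof}

\subsection{Threshold Tests} \label{sec:sketch}

\begin{lemma} \label{lem:sketch}
Given a type $T$, a rational $\theta > 0$ and an integer $J \ge 1$, we can sample a $t$-player test on the blocks $T$, of length $O(J)$, with the following property for each $a \in A$. If $d_T(a) \le \theta$, the test accepts $a$ with probability at least $1 - 2^{-J}$. If $d_T(a) \ge (1+\eta)\theta$, it rejects $a$ with probability at least $1 - 2^{-J}$. The sampling time is polynomial in $2^m$, $N$, $J$ and the bit length of $\theta$.
\end{lemma}

\begin{proof}
Let $\rho = 4t/\eta$, and let $b$ be a constant with $t^2 2^{-b} \le \eta/(4\rho)$. We first describe one trial. Put each probe $\tau$ of type $T$ into a set $S$ independently with probability $\min\{1, x_\tau\}$, where $x_\tau = w_\tau/(\rho\theta)$. Player $i$ forms the tuple
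\[
Y_i = \big(\pi_{u_i v}(a[u_i])\big)_{(v,u_1,\dots,u_t) \in S},
\]
which depends only on the label of its block. All players encode their tuples as bit strings in the same way. Player $i$ sends $h(Y_i)$, where $h$ is a common uniformly random $\F_2$-linear map into $\{0,1\}^b$. The result of the trial is $X = \dis(h(Y_1),\dots,h(Y_t)) \in [0,1]$.

Fix $a$, and let $x = \sum_\tau x_\tau \dis_\tau(a) = d_T(a)/(\rho\theta)$. We have
\begin{equation} \label{eq:meet}
\max_{\tau \in S} \dis_\tau(a) \le \dis(Y_1,\dots,Y_t) \le \sum_{\tau \in S} \dis_\tau(a),
\end{equation}
where an empty maximum is $0$. The left inequality holds because equal tuples agree in every coordinate. For the right one, pick a largest class of agreeing players for each $\tau \in S$, and intersect these classes. Hashing can only decrease the disagreement, and it changes it with probability at most $t^2 2^{-b}$. In particular $\E X \le x$.

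For a lower bound, let $z_i = \sum_{\tau : \dis_\tau(a) \ge i/t} x_\tau$ for $i \in [t]$. Disagreements are multiples of $1/t$, so $\sum_i z_i = tx$. Since $1 - \min\{1,x_\tau\} \le e^{-x_\tau}$ and the function $1 - e^{-z}$ is subadditive,
\[
\E\Big[\max_{\tau \in S} \dis_\tau(a)\Big] \ge \frac1t \sum_{i=1}^t (1 - e^{-z_i}) \ge \frac{1 - e^{-tx}}{t}.
\]
If $d_T(a) \le \theta$, then $\E X \le 1/\rho$. If $d_T(a) \ge (1+\eta)\theta$, then $x \ge x_0 := (1+\eta)/\rho$, and~\eqref{eq:meet} gives
\[
\E X \ge x_0 - \frac{t x_0^2}{2} - \frac{\eta}{4\rho} = \frac1\rho \Big(1 + \eta - \frac{\eta(1+\eta)^2}{8} - \frac\eta4\Big) \ge \frac{1 + \eta/4}{\rho}.
\]
The test runs $O(J)$ independent trials and accepts if their average is at most $(1+\eta/8)/\rho$. The error bounds follow from Hoeffding's inequality.
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
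If $\opt(\cL) = 0$, then Theorem~\ref{thm:exact} detects this, and we find a satisfying labeling by fixing the left labels one at a time. Otherwise, let $a^*$ minimize $d$. By Lemma~\ref{lem:proxy}, $1/2 \le d(a^*) \le |E|$. We run the procedure below for each of the $O(\log N)$ values $\Delta = (1+\eta)^i/2$ with $i \ge 0$ and $\Delta \le 2|E|$, and return the labeling of least cost that it finds. It suffices to analyze a value with
\[
d(a^*) \le \Delta \le (1+\eta)\, d(a^*).
\]

\paragraph{The Tests.}
Let $s = G^t$ be the number of types, and define thresholds $\theta_i = (1+\eta)^i \cdot \eta\Delta/s$ for $i \ge 0$. Let $I$ be the least index with $\theta_I \ge 2\Delta$, so $I = O(\log s)$. By~\eqref{eq:params}, we may assume that $k$ is large enough that $s(I+1) \le m$.

For each type $T$ and each $0 \le i \le I$, independently sample a test $P_{T,i}$ from Lemma~\ref{lem:sketch} with
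\[
\theta = \theta_i, \qquad J = \left\lceil \frac{3H\theta_i}{\eta\Delta} \right\rceil.
\]
The quantity inside the ceiling is at least $3H/s \ge 1$, so $P_{T,i}$ has length $O(H\theta_i/\Delta)$.

Say that $P_{T,i}$ \emph{errs} at $a$ if it rejects $a$ although $d_T(a) \le \theta_i$, or accepts $a$ although $d_T(a) \ge \theta_{i+1}$. We claim that, with probability at least $1 - 2^{-H}$,
\begin{equation} \label{eq:good}
\sum_{(T,i) \,:\, P_{T,i} \text{ errs at } a} \theta_i \le \eta\Delta \qquad \text{for all } a \in A.
\end{equation}
To see this, fix $a$ and a set of tests whose thresholds sum to more than $\eta\Delta$. All of them err at $a$ with probability at most $2^{-3H}$. There are at most $2^H$ choices of $a$ and $2^{s(I+1)} \le 2^H$ choices of the set, and the claim follows by a union bound. From now on we assume~\eqref{eq:good}. In particular, no $P_{T,I}$ ever errs.

A \emph{profile} is a vector $y \in \{0,\dots,I\}^{[G]^t}$ with $\sum_T \theta_{y_T} \le (1+4\eta)\Delta$. We say that $a$ \emph{fits} $y$ if $P_{T,i}$ accepts $a$ for all $T$ and all $y_T \le i \le I$.

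\paragraph{Completeness.}
We show that $a^*$ fits some profile. Every $P_{T,I}$ accepts $a^*$, because $d_T(a^*) \le \Delta \le \theta_I$. Let $y_T$ be the least index such that $P_{T,y_T},\dots,P_{T,I}$ all accept $a^*$. If $y_T > 0$, then $P_{T,y_T-1}$ rejects $a^*$. So either this test errs at $a^*$, or $\theta_{y_T-1} < d_T(a^*)$. By~\eqref{eq:good},
\[
\sum_T \theta_{y_T} \le s\theta_0 + (1+\eta)\big(d(a^*) + \eta\Delta\big) \le \eta\Delta + (1+\eta)^2\Delta \le (1+4\eta)\Delta.
\]

\paragraph{Soundness.}
Let $a$ fit a profile $y$, and consider a type $T$ with $d_T(a) \ge (1+\eta)\theta_{y_T}$. Let $i \in [y_T, I]$ be the largest index with $d_T(a) \ge \theta_{i+1}$. Then $P_{T,i}$ errs at $a$. Hence $i < I$, and maximality gives $d_T(a) < (1+\eta)^2\theta_i$. By~\eqref{eq:good}, these types contribute at most $(1+\eta)^2\eta\Delta$ to $d(a)$. The other types contribute at most $(1+\eta)(1+4\eta)\Delta$. As $\eta \le 1/20$, we get $d(a) \le (1+7\eta)\Delta$. Lemma~\ref{lem:proxy} now yields
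\[
\cost(a) \le \frac{(1+7\eta)(1+\eta)}{1-\eta} \cdot \opt(\cL) \le (1+12\eta)\opt(\cL) \le (1+\eps)\opt(\cL).
\]

\paragraph{Finding a Labeling That Fits.}
Fix a profile $y$. For each $T$, splitting according to the first test that rejects gives
\[
\prod_{i=y_T}^{I} P_{T,i} = P_{T,y_T} - \sum_{i=y_T+1}^{I} Q_{T,i}, \qquad \text{where } Q_{T,i} = P_{T,y_T} \cdots P_{T,i-1} \cdot (1 - P_{T,i}).
\]
The thresholds grow geometrically, so $Q_{T,i}$ is a test of length $O(H\theta_i/\Delta)$. Suppose that $Q_{T,i}(a) = 1$. If $d_T(a) \le \theta_i$, then $P_{T,i}$ errs at $a$, and otherwise $P_{T,i-1}$ does.

Now pick, for each $T$, either $P_{T,y_T}$ or one of the $Q_{T,i}$, and suppose that all the picked tests accept $a$. The thresholds of the picked tests $P_{T,y_T}$ sum to at most $(1+4\eta)\Delta$, since $y$ is a profile. The thresholds $\theta_i$ of the picked tests $Q_{T,i}$ sum to at most $(1+\eta)\eta\Delta$, by~\eqref{eq:good}. So the total length is $O(H)$, which is condition~\eqref{eq:short} with $\Lambda = O(H)$. After padding each sum to $I+1$ terms with zero tests, Lemma~\ref{lem:eval} counts the $a \in A$ that fit $y$.

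Condition~\eqref{eq:short} persists when the sets $A_g$ are replaced by subsets. So if the count is positive, we can fix the blocks one at a time while keeping it positive. This finds an $a$ that fits $y$ with at most $G2^m$ further counts. We do this for every profile. If~\eqref{eq:good} fails, the counts may be wrong, and we abandon any search that gets stuck.

There are at most $(I+1)^s \le 2^m$ profiles. Each count takes time $(I+1)^s \cdot 2^{O(H/\sqrt{\log G})} \cdot N^{O(1)}$. By~\eqref{eq:params}, the total time is $q^{O(k/\sqrt{\log k})} \cdot N^{O(1)}$.
\end{proof}

\section{Consequences and Limits} \label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
There are at most $2^{n^2}$ subsets of $E$. For each one, use Theorem~\ref{thm:exact} to decide whether its edges can all be satisfied together. The largest such subset determines $\val(\cL)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:join}]
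If a relation is empty, so is the join. Otherwise, make a left vertex for each relation, with its tuples as labels, and a right vertex for each attribute, with the values occurring in the input as labels. Join each relation to its attributes by the coordinate projections. The satisfying labelings correspond bijectively to the tuples of the join, and Theorem~\ref{thm:exact} counts them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
(a) Given a simple graph on $n$ vertices, let $U = [k]$, and let each left alphabet be the vertex set of the graph. For all $i < j$ and each ordered pair $(x,y)$ of adjacent vertices, add a right vertex with alphabet $\{0,1,2\}$ and neighbors $i$ and $j$. The edge from $i$ maps $x$ to $0$ and all other labels to $1$. The edge from $j$ maps $y$ to $0$ and all other labels to $2$. Under the best choice of its label, this right vertex has two satisfied edges if $(\sigma_i,\sigma_j) = (x,y)$, and one otherwise. Hence $\opt(\cL) = |V| - \binom{k}{2}$ if and only if the graph has a $k$-clique. The size of $\cL$ is $(kn)^{O(1)}$.

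(b) Take the clauses as left vertices, labeled by their at most $7$ satisfying assignments. Take the variables as right vertices, and use the coordinate projections. Then $k = M$ and $q \le 7$.

(c) For each constant $\nu > 0$, Moshkovitz and Raz~\cite{MR10} reduce 3-SAT formulas of size $n$, in polynomial time, to instances of $\nu$\textsc{-Gap-Label-Cover} with $n^{1+o(1)}$ vertices and edges and with alphabets of constant size. On these instances, $N^{O(k^{1-c})} \le 2^{n^{1-c+o(1)}}$.
\end{proof}

\section{Conclusion and Open Questions} \label{sec:open}

We have shown that exhaustive search over the left labels is not optimal for \LC{}, either for deciding satisfiability or for any constant-factor approximation of the number of violations. The saving of $\sqrt{\log k}$ comes entirely from Theorem~\ref{thm:ring}. Indeed, the proof of Theorem~\ref{thm:exact} is an adaptive reduction to $q^{O(k^{15/16})}$ Ring CSPs, each with total width $O(k \log q)$ and constraint widths $O(k^{15/16} \log q)$. A better saving for Ring CSPs would therefore give a better saving for \LC{}.

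Our method needs each constraint to involve boundedly many blocks. In \textsc{Max $k$-Coverage}, an element may be covered by a set from any of the $G$ blocks. Naming that block costs about $\log G$ bits per element, which is more than Theorem~\ref{thm:ring} saves. We were not able to remove this loss.

\begin{problem}
Can \textsc{Max $k$-Coverage} be approximated to a constant factor better than $1 - 1/e$ in time $T(k) \cdot N^{o(k)}$? Does $k$-\textsc{Unique Set Cover} have a constant-factor approximation in that time?
\end{problem}

Our exponent still grows with $k$, so the results are consistent with the Parameterized Inapproximability Hypothesis. They do restrict its possible proofs. By Theorem~\ref{thm:exact}, an FPT reduction from $k$-\textsc{Clique} to \textsc{Gap-Label-Cover} with $o(k\sqrt{\log k})$ left vertices would put $k$-\textsc{Clique} in time $T(k) \cdot n^{o(k)}$. The first question of~\cite{Man20} thus remains open in the following form.

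\begin{problem}
Is $\nu$\textsc{-Gap-Label-Cover} W[1]-hard for some constant $\nu < 1$?
\end{problem}

\end{document}
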